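# A linear proof of the classification of seven-dimensional Einstein nilradicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández-Culma determined which indecomposable nilpotent Lie algebras of dimension seven are Einstein nilradicals. For the algebras not written in a nice basis, his existence proofs use solutions of polynomial systems, explicit isomorphisms and a trigonometric case analysis. We replace these by one observation: three distinct lines in a plane form a stable configuration when their weights satisfy the strict triangle inequalities. The classification then follows from two short propositions. All certificates are printed here, and they are checked by adding integers.

## 1. Introduction

A real nilpotent Lie algebra is an *Einstein nilradical* if it is the nilradical of an Einstein metric solvable Lie algebra. We use the Carles–Magnin list [C, M] of indecomposable complex nilpotent Lie algebras of dimension 7. It consists of 117 algebras and six one-parameter families. The first digit of a label is the *rank*, that is, the dimension of a maximal torus of derivations.

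**Theorem** (Fernández-Culma [F1]). *A real Lie algebra whose complexification is in this list is an Einstein nilradical if and only if the complexification has positive rank and is none of the following:*

- 1.01(i), 1.01(ii), 1.02, 1.03, 1.1(i₀), 1.1(i₁), 1.1(ii), 1.1(iv), 1.1(v), 1.1(vi), 1.2(ii), 1.2(iii), 1.2(iv), 1.3(i₀), 1.3(ii), 1.3(iv), 1.3(v), 1.8, 1.9, 1.20, 1.21;
- 2.1(i₀), 2.1(iv), 2.1(v), 2.2, 2.10, 2.19, 2.23, 2.29, 2.42;
- 3.1(i₀), 3.1(i₁), 3.1(iii), 3.7.

*In positive rank, the pre-Einstein derivation of the complexification is $\phi=\operatorname{diag}(d)/N$, with $d$ and $N$ as in Tables 1–3. For an Einstein nilradical, the minimum of $\operatorname{tr}(\mathrm{Ric}^2)/(\operatorname{tr}\mathrm{Ric})^2$ over all metrics is $1/(7-\operatorname{tr}\phi)$.*

The tables of [F1] also record $\dim\operatorname{Der}$ and the descending central series. These are data of the algebraic classification and play no part in the proof.

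### Previous proofs

The proof in [F1], whose individual cases are carried out in the separate paper [F2], uses four procedures.

1. Algebras written in a nice basis are decided by Nikolayevsky's criterion [N, Theorem 3], which builds on Payne's Gram matrix equation [P].
2. Fourteen other algebras are treated by exhibiting a nilsoliton. One solves a polynomial system (by Gröbner bases in the example in [F1]) and finds an isomorphism with the given algebra.
3. For the family 1.3(i$_\lambda$), an orbit is shown to be closed by distinguishing which trigonometric polynomials in two angles vanish.
4. Six algebras are excluded by explicit degenerations.

The last two procedures rely on the closed-orbit criterion of [N]. The sequel [F3] builds on these computations, and [CR2] treats only nice algebras. I know of no other complete proof.

### What is new

Proposition 2 is a linear sufficient condition for a nilsoliton that does not require a nice basis. It covers every positive case, including all the families, and eliminates procedures 2 and 3. No metric is computed and no nonlinear equation is solved. Proposition 1 covers every negative case of positive rank. Both are proved directly, without the criteria of [N]. We still go through the list, since the theorem is itself a list, but each algebra takes one line.

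The underlying ideas are classical. The minimisation argument is that of Kempf and Ness [KN]. The triangle inequality is Mumford's stability condition for weighted points on the projective line [MFK]. For a nice basis, Proposition 2 reduces to the sufficiency half of Nikolayevsky's criterion, written without the Gram matrix. Proposition 1 is the easy half of the Hilbert–Mumford criterion, combined with a comparison of ranks as in [F2].

### Results assumed

Besides the list with its ranks, and the conjugacy of maximal tori of derivations, we use three general facts.

**(A)** A nonabelian real nilpotent Lie algebra is an Einstein nilradical if and only if it has a metric with $\mathrm{Ric}\in cI+\operatorname{Der}$ for some $c<0$. Equivalently, the orbit of its bracket contains a critical point of the squared norm of the projective moment map [L, Theorem 4.2].

**(B)** A real orbit contains such a critical point if and only if the corresponding complex orbit does [J, Theorem 4.7].

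**(C)** Every Lie algebra has a *pre-Einstein derivation*, unique up to automorphism. This is a semisimple derivation $\phi$ with real eigenvalues such that $\operatorname{tr}(\phi D)=\operatorname{tr}D$ for all derivations $D$ [N, Theorem 1]. We need this only to identify $\phi$ in the statement.

## 2. Solitons and weights

Let $\mathfrak n$ be a nonabelian complex nilpotent Lie algebra with bracket $\mu$. Given a basis, a *term* is a triple $ijk$ with $i<j$ and structure constant $c_{ij}^k\ne0$. For a real vector $a$, put
$$\alpha_{ijk}(a)=a_k-a_i-a_j .$$
Call $a$ *admissible* if $\alpha_{ijk}(a)\ge0$ for every term. The matrix $\operatorname{diag}(a)$ is a derivation exactly when all these numbers vanish.

The group $GL(\mathfrak n)$ acts on brackets by $g\cdot\mu=g\mu(g^{-1}\cdot,g^{-1}\cdot)$. Write $A\cdot\mu$ for the derived action. A Hermitian metric defines a Hermitian operator $R$ by
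$$\operatorname{tr}(RA)=\langle A\cdot\mu,\mu\rangle\qquad(A\in\operatorname{End}\mathfrak n).$$
If $A=\operatorname{diag}(a)$ in an orthonormal basis, then, summing over the terms,
$$\operatorname{tr}(RA)=\sum|c_{ij}^k|^2\alpha_{ijk}(a),\qquad \|e^A\cdot\mu\|^2=\sum|c_{ij}^k|^2e^{2\alpha_{ijk}(a)}. \tag{1}$$

The operator $R$ is the moment map. For a complexified real metric, $R=2\,\mathrm{Ric}$. Call the metric a *soliton* if $\psi=R+I$ is a derivation. Up to scaling, this is the critical point equation $R\cdot\mu\in\mathbb R\mu$. So, by (A) and (B), **a real form of $\mathfrak n$ is an Einstein nilradical if and only if $\mathfrak n$ has a soliton.**

Every derivation $D$ satisfies $\operatorname{tr}(RD)=0$. Hence the derivation $\psi$ of a soliton is pre-Einstein.

### Balanced weights

A *splitting* is a vector space decomposition $\mathfrak n=\bigoplus V_p$ into *blocks* of dimension 1 or 2, called lines and planes. The bracket is the sum of its nonzero *components* $\beta\colon V_p\times V_q\to V_r$, where $p\le q$. We call $p,q$ the inputs of $\beta$ and $r$ its output. For the splitting into the lines of a basis, the components are the terms.

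Choose $N>0$ and a real weight $x_\beta$ for each component. Put
$$d_p=N+\frac1{\dim V_p}\Big(\sum_{\beta\text{ with output }p}x_\beta-\sum_{\beta\text{ with input }p}x_\beta\Big), \tag{2}$$
where a repeated input is counted twice. The weights are *balanced* if $d_p+d_q=d_r$ for every component. In that case the operator $\phi$ acting on $V_p$ as $\phi_p=d_p/N$ is a derivation.

Set $\chi(A)=\operatorname{tr}((\phi-I)A)$. If $A$ preserves the blocks and has mean eigenvalue $\bar a_p$ on $V_p$, then (2) gives
$$N\chi(A)=\sum_\beta x_\beta\delta_\beta,\qquad\text{where }\delta_\beta=\bar a_r-\bar a_p-\bar a_q. \tag{3}$$

## 3. Non-existence

Let $a$ be admissible for a basis $(e_i)$. The spaces $\mathcal F_s=\operatorname{span}\{e_i:a_i\ge s\}$ satisfy $[\mathcal F_s,\mathcal F_t]\subset\mathcal F_{s+t}$.

Given any metric, apply Gram–Schmidt to the $e_i$ in order of decreasing $a_i$. The resulting orthonormal basis $(u_i)$ defines the same filtration, so $a$ is admissible for it too. Define $A$ by $Au_i=a_iu_i$. By (1),
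$$\operatorname{tr}(RA)\ge0,\quad\text{with equality only if $A$ is a derivation.} \tag{4}$$

**Proposition 1.** *Suppose that the derivations diagonal in the basis $(e_i)$ form a maximal torus $\mathfrak t$. Let $\phi\in\mathfrak t$ be real, with $\operatorname{tr}(\phi D)=\operatorname{tr}D$ for all $D\in\mathfrak t$. If some admissible $a$ satisfies $\operatorname{diag}(a)\notin\mathfrak t$ and $\sum(\phi_i-1)a_i\le0$, then $\mathfrak n$ has no soliton.*

*Proof.* Suppose there is a soliton. After moving it by an automorphism, we may assume that its derivation $\psi$ lies in $\mathfrak t$. Then $\psi-\phi$ is real, diagonal and trace-orthogonal to $\mathfrak t$, so $\psi=\phi$.

The eigenspaces of $\phi=R+I$ are orthogonal, so Gram–Schmidt keeps $u_i$ in the eigenspace containing $e_i$. Therefore
$$\operatorname{tr}(RA)=\sum(\phi_i-1)a_i\le0.$$
By (4), $A$ is a derivation. Its eigenspaces split the filtration $\mathcal F$, so $\mathfrak n$ is isomorphic to the associated graded algebra.

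That algebra is obtained from $\mathfrak n$ by deleting the terms with $\alpha_{ijk}(a)>0$. It therefore has the torus of derivations $\mathfrak t\oplus\mathbb C\operatorname{diag}(a)$. The dimension of this torus exceeds the rank of $\mathfrak n$, a contradiction. ∎

## 4. Existence

Call a splitting *nice* if no two components have the same inputs, and no two components with the same output share an input. When all blocks are lines, this is the usual notion of a nice basis.

Fix a nonzero vector in each one-dimensional block and an area form on each plane $P$. The area form identifies $P^*$ with $P$, sending a nonzero covector to a vector spanning its kernel. We consider only splittings in which each component is of one of three kinds.

- A **scalar** involves no plane, or is a map from $\Lambda^2P$ to a line.
- A **mark** involves one plane $P$, once. It is a vector or a covector of $P$. It determines a line in $P$, namely its span or its kernel.
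- A **link** involves two different planes $P,Q$, once each, and is nondegenerate as an element of $P\otimes Q$.

Contraction with a link, using the area forms, carries lines of $P$ to lines of $Q$ and back. If the link is an isomorphism $P\to Q$, this is the image or preimage. If it is a pairing $P\times Q\to\mathbb C$, this is the annihilator.

**The three-line condition.** Either there are no planes, or all of the following hold.

1. There is a plane $P$ and at most one other plane, which is joined to $P$ by a link.
2. There are three distinct lines $M_1,M_2,M_3\subset P$, each obtained from a mark by applying a possibly empty string of links.
3. There are positive numbers $w_1,w_2,w_3$, each less than the sum of the other two, with the following property. If $\beta$ is used $m_{s\beta}$ times to obtain $M_s$, and $y_\beta=\sum_s m_{s\beta}w_s$, then $y_\beta=x_\beta$ for every mark and $y_\beta<x_\beta$ for every link.

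With one plane and three marks, this says that the three marked lines are distinct and their weights are the sides of a nondegenerate triangle.

**Proposition 2.** *If a nice splitting has positive balanced weights satisfying the three-line condition, then $\mathfrak n$ has a soliton with $R=\phi-I$.*

*Proof.* Let $Z$ be the space of derivations that act as a real scalar on each block. By (3), $\chi$ vanishes on $Z$.

**Step 1: stability.** *Let $A=\operatorname{diag}(a)$ in any basis made of bases of the blocks. If $a$ is admissible and $\chi(A)\le0$, then $A\in Z$.*

If there are no planes, all $\delta_\beta$ are nonnegative, and (3) forces them to vanish.

Otherwise, on each plane write the eigenvalues of $A$ as $\bar a\pm\sigma$ with $\sigma\ge0$, and call the corresponding basis vectors $f_\pm$. Give $f_\pm$ the *height* $\mp\sigma$, and let heights add in tensor products. For a nonzero tensor $T$, let $h(T)$ be the greatest height of a basis tensor occurring in $T$. Thus $h=0$ on nonzero scalars. On the lines of a plane, $h=-\sigma$ for $\mathbb Cf_+$ and $h=\sigma$ for every other line.

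The covector dual to $f_\pm$ is identified with a multiple of $f_\mp$. So for each term of a component $\beta$, the number $\alpha_{ijk}(a)$ equals $\delta_\beta$ minus the height of that term. Admissibility therefore means
$$\delta_\beta\ge h(\beta)\quad\text{for every }\beta.$$

A nonsingular $2\times2$ matrix has two nonzero entries in complementary positions, and these have opposite heights. Hence $\delta_\beta\ge0$ for links as well as for scalars.

An area form pairs only vectors of opposite heights. So a nonzero contraction of $T$ and $T'$ has height at most $h(T)+h(T')$. It follows that
$$h(M_s)\le\sum_\beta m_{s\beta}\delta_\beta .$$
At most one of the three lines is $\mathbb Cf_+$. Now (3) gives
$$
\begin{aligned}
0\ \ge\ N\chi(A)\ &\ge\ \sum_\beta(x_\beta-y_\beta)\delta_\beta+\sum_s w_sh(M_s)\\
&\ge\sum_{\beta\text{ not a mark}}(x_\beta-y_\beta)\delta_\beta+\big(w_1+w_2+w_3-2\max_s w_s\big)\,\sigma_P .
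\end{aligned}
$$
The last line is a combination of nonnegative numbers with positive coefficients. So $\sigma_P=0$, and $\delta_\beta=0$ for all scalars and links.

If there is a second plane $Q$, a link $\beta$ now gives $\sigma_Q=h(\beta)\le\delta_\beta=0$. Thus $A$ is scalar on each block and all heights vanish. The marks then have $\delta_\beta\ge0$ too, and (3) forces every $\delta_\beta$ to vanish. Hence $A\in Z$.

**Step 2: a minimum.** Fix a metric in which the blocks are orthogonal. Let $G=\prod GL(V_p)$, and let $H$ be the space of Hermitian operators preserving the blocks. Define
$$F(g)=\|g\cdot\mu\|^2-2\sum_p(\phi_p-1)\log|\det g_p|\qquad(g\in G),$$
and put $f(A)=F(e^A)$ for $A\in H$. The function $f$ is invariant under translation by $Z$.

Let $Z^\perp$ be the orthogonal complement of $Z$ in $H$, and let $0\ne A\in Z^\perp$. In an orthonormal eigenbasis of $A$ adapted to the blocks,
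$$f(tA)=\sum|c_{ij}^k|^2e^{2t\alpha_{ijk}(a)}-2t\chi(A).$$
This is convex in $t$. By Step 1 applied to $-A$, either some $\alpha_{ijk}(a)>0$ or $\chi(A)<0$. In both cases $f(tA)\to+\infty$ as $t\to+\infty$.

The set $\{A\in Z^\perp:f(A)\le f(0)\}$ is therefore closed, star-shaped about $0$, and contains no ray from $0$. It is bounded, because a limit of the directions of an unbounded sequence in it would give such a ray. So $f$ attains its minimum on $H$. By the polar decomposition, $F$ attains its minimum at some $g\in G$.

**Step 3: the minimum is a soliton.** Let $\nu=g\cdot\mu$, and let $R$ be its moment map. Differentiating $F(e^{tB}g)$ at $t=0$ gives
$$\operatorname{tr}(RB)=\operatorname{tr}((\phi-I)B)\qquad\text{for all }B\in H.$$

Let $E$ map one block into a different block and vanish on the others. Each component of $E\cdot\nu$ arises from a component of $\nu$ by changing only the output, or only one input. The splitting is nice for $\nu$, so $\nu$ has no component in such a position. Hence $\operatorname{tr}(RE)=\langle E\cdot\nu,\nu\rangle=0$.

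Thus $R\in H$, and so $R=\phi-I$. Since $\phi$ commutes with $g$, it is a derivation of $\nu$. Pulling the metric back by $g$ gives the required soliton on $\mathfrak n$. ∎

## 5. Proof of the theorem

### Notation

The symbol $c\cdot ijk$ means $c_{ij}^k=c$. A coefficient $1$ is omitted, and a subscript is the weight $x_\beta$. The column $d$ gives the value of (2) on $e_1,\dots,e_7$.

Up to reordering and rescaling the basis, the presentations are those of the published lists ([M, G]; see also [B, CR1, F2, F3]). The bases are ordered so that $\phi$ agrees with [F1]. For two algebras we record the change from the basis printed in [F1].

- In 1.3(i$_\lambda$), replace $e_2$ by $e_2-e_3$ and $e_4$ by $e_4-e_5$. This gives Gong's presentation 1357N, reordered.
- In 1.17, use the basis $e_1+e_2,\ e_2-e_1,\ 2e_3,\ 2(e_4+e_5),\ 2(e_5-e_4),\ 4e_6,\ 8e_7$. This basis is nice. The same pattern of terms occurs, reordered, in the soliton found in [F1].

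### 5.1. Splittings into lines

In each row of Table 1 the basis is nice, and the weights are positive and balanced. So Proposition 2 gives a soliton.

For example, in row 3.2 formula (2) gives
$$d=(13-11,\ 13-3,\ 13-1,\ 13+3-4,\ 13+1,\ 13+4-3,\ 13+3).$$
Balance is the four identities $2+10=12$, $2+12=14$, $2+12=14$ and $2+14=16$.

**Table 1.** In the rows labelled (i$_\lambda$), $\lambda\ne0,1$.

| Algebra | $N$ | $d$ | Weighted terms |
|---|---|---|---|
| 1.1(i$_\lambda$) | 10 | 2,4,6,8,10,12,14 | $123_1,134_2,145_2,156_2,167_1,235_2,246_1,\lambda{\cdot}257_2,(1-\lambda){\cdot}347_1$ |
| 1.1(iii) | 10 | 2,4,6,8,10,12,14 | $123_2,134_3,145_2,156_1,235_1,246_1,-257_2,347_2$ |
| 1.2(i$_\lambda$) | 11 | 4,4,8,8,12,12,16 | $124_2,136_1,145_2,157_2,\lambda{\cdot}235_1,246_2,267_2,(1-\lambda){\cdot}347_1$ |
| 1.2(i₀) | 11 | 4,4,8,8,12,12,16 | $124_3,136_1,145_2,157_1,246_2,267_2,347_2$ |
| 1.2(i₁) | 11 | 4,4,8,8,12,12,16 | $124_1,136_1,145_2,157_3,235_2,246_2,267_2$ |
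| 1.3(iii) | 34 | 10,20,20,30,30,40,50 | $124_9,135_5,146_8,167_2,247_5,357_9$ |
| 1.4 | 100 | 17,51,68,85,102,119,136 | $123_{10},134_{22},145_{18},156_{16},167_{17},236_{20},247_{19}$ |
| 1.5 | 31 | 5,15,20,25,30,35,45 | $123_7,134_9,145_8,156_2,236_2,-257_7,347_7$ |
| 1.6 | 34 | 5,20,25,30,35,40,45 | $123_5,134_5,145_9,156_8,167_2,237_9$ |
| 1.7 | 29 | 10,15,20,25,30,35,40 | $124_5,135_6,146_3,157_5,236_3,247_6$ |
| 1.10 | 353 | 90,135,225,315,360,405,495 | $123_{35},134_{68},146_{106},167_{54},235_{95},257_{88}$ |
| 1.17 | 65 | 19,19,38,57,57,76,95 | $123_{13},134_5,146_{13},167_{15},235_{20},256_{13},357_{15}$ |
| 1.19 | 29 | 13,13,13,26,26,39,39 | $124_7,135_7,147_1,156_1,246_9,357_9$ |
| 2.1(i$_\lambda$) | 19 | 6,10,12,16,18,22,28 | $124_3,135_2,146_4,167_4,236_3,\lambda{\cdot}257_3,(\lambda-1){\cdot}347_2$ |
| 2.1(i₁) | 19 | 6,10,12,16,18,22,28 | $124_1,135_3,146_4,167_5,236_4,257_4$ |
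| 2.1(ii) | 19 | 6,10,12,16,18,22,28 | $124_4,135_4,146_4,167_1,257_5,347_3$ |
| 2.1(iii) | 19 | 6,10,12,16,18,22,28 | $124_4,146_4,167_5,236_4,257_1,-347_3$ |
| 2.3 | 37 | 2,32,34,36,38,40,42 | $123_5,134_8,145_9,156_8,167_5$ |
| 2.4 | 52 | 7,28,35,42,49,56,77 | $123_{12},134_{16},145_{13},156_4,-257_{12},347_{13}$ |
| 2.5 | 5 | 1,2,3,4,5,6,7 | $123_1,134_1,156_1,167_1,235_1,246_1,347_1$ |
| 2.6 | 52 | 10,23,33,43,56,53,76 | $123_{13},134_{16},146_{13},235_4,267_{12},-347_{12}$ |
| 2.7 | 18 | 3,10,13,16,23,19,22 | $123_3,134_3,146_5,167_4,235_5$ |
| 2.8 | 12 | 3,5,8,11,13,14,16 | $123_2,134_3,146_2,157_2,235_3,247_2$ |
| 2.9 | 28 | 9,9,18,27,27,36,36 | $123_4,134_7,146_8,235_7,257_8$ |
| 2.12 | 18 | 6,10,10,16,16,22,26 | $124_5,135_3,146_4,247_3,357_5$ |
| 2.13 | 60 | 16,21,48,37,53,69,90 | $124_{12},145_{20},156_{12},236_{12},267_{15},-457_{15}$ |
| 2.14 | 5 | 1,3,2,4,5,6,7 | $124_1,145_1,156_1,167_1,235_1,-346_1,-357_1$ |
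| 2.15 | 5 | 1,3,3,4,5,6,7 | $124_1,145_1,156_1,167_1,236_1,-347_1$ |
| 2.16 | 27 | 5,17,20,22,27,32,37 | $124_3,145_8,156_8,167_3,237_7$ |
| 2.17 | 12 | 4,5,8,9,13,14,17 | $124_3,145_2,157_3,235_2,246_2,-347_2$ |
| 2.18 | 68 | 20,31,60,51,71,82,91 | $124_{15},145_{18},157_{15},237_8,246_{14}$ |
| 2.20 | 37 | 10,32,20,42,30,40,50 | $124_5,135_9,156_8,167_5,357_8$ |
| 2.21 | 31 | 8,19,24,27,32,35,43 | $124_6,135_1,146_{10},167_6,237_6$ |
| 2.22 | 19 | 5,14,10,15,24,20,25 | $134_3,146_6,167_5,235_5,347_1$ |
| 2.28 | 37 | 16,20,24,32,36,40,56 | $125_8,136_8,167_5,257_9,347_5$ |
| 2.30 | 27 | 8,16,20,20,24,32,40 | $125_8,156_8,167_3,257_3,347_7$ |
| 2.31 | 39 | 14,15,27,29,42,43,57 | $124_3,146_{13},167_9,235_{12},257_9$ |
| 2.32 | 27 | 6,20,16,26,22,32,38 | $124_7,135_3,146_8,167_3,357_8$ |
| 2.33 | 33 | 10,18,15,28,33,38,48 | $124_6,146_{11},167_6,235_9,357_9$ |
| 2.34 | 47 | 22,20,21,42,43,62,64 | $124_{12},135_{11},147_2,246_{15},357_{15}$ |
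| 2.35 | 13 | 5,6,7,11,12,17,18 | $124_3,135_3,156_2,246_2,257_2,347_3$ |
| 2.36 | 23 | 18,13,10,15,28,23,33 | $135_1,147_4,236_6,245_4,367_6$ |
| 2.38 | 16 | 7,7,14,14,14,21,21 | $125_4,137_2,156_3,246_2,257_3$ |
| 2.39 | 16 | 5,11,10,16,15,21,20 | $124_2,135_3,146_2,157_4,236_3$ |
| 2.40 | 23 | 9,10,19,18,28,29,27 | $123_6,135_4,147_4,236_6,245_1$ |
| 2.41 | 7 | 2,3,5,6,7,8,10 | $123_1,135_1,146_1,167_2,236_2,257_1$ |
| 2.43 | 37 | 11,29,20,40,31,42,51 | $124_8,135_8,147_5,156_5,357_9$ |
| 2.44 | 37 | 15,19,23,34,38,42,53 | $124_5,135_9,157_8,236_5,247_8$ |
| 2.45 | 14 | 6,7,11,12,13,19,18 | $125_3,147_1,156_4,237_3,246_1$ |
| 3.1(i$_\lambda$) | 6 | 3,3,3,6,6,6,9 | $124_1,135_1,167_1,236_1,\lambda{\cdot}257_1,(\lambda-1){\cdot}347_1$ |
| 3.2 | 13 | 2,10,12,12,14,14,16 | $124_3,135_1,146_4,167_3$ |
| 3.3 | 21 | 5,12,15,17,27,22,27 | $124_3,146_7,167_6,235_6$ |
| 3.4 | 12 | 6,5,5,11,11,16,16 | $124_3,135_3,246_4,357_4$ |
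| 3.5 | 20 | 10,7,11,17,21,24,28 | $124_5,135_5,246_4,257_4,347_4$ |
| 3.6 | 13 | 5,9,7,14,12,16,17 | $124_1,135_3,157_4,236_3$ |
| 3.8 | 5 | 2,3,4,4,5,6,7 | $125_1,136_1,157_1,247_1$ |
| 3.9 | 13 | 6,6,10,12,12,16,18 | $125_3,157_4,236_3,247_1$ |
| 3.10 | 20 | 12,7,11,16,19,23,30 | $125_4,136_4,246_4,267_5,357_5$ |
| 3.11 | 13 | 5,7,12,10,12,17,17 | $125_3,136_1,157_4,246_3$ |
| 3.12 | 8 | 5,5,5,5,10,10,10 | $125_2,136_1,246_1,347_2$ |
| 3.13 | 21 | 8,11,15,15,19,27,30 | $125_7,156_6,257_3,347_6$ |
| 3.14 | 13 | 5,9,9,10,14,14,19 | $125_4,136_1,157_3,347_3$ |
| 3.15 | 11 | 6,5,7,9,11,13,16 | $125_3,136_2,257_3,347_2$ |
| 3.16 | 12 | 5,8,5,8,13,13,18 | $125_4,157_3,346_4,367_3$ |
| 3.17 | 21 | 5,15,15,15,20,25,30 | $125_6,156_7,167_3,347_6$ |
| 3.18 | 13 | 6,8,10,10,12,14,20 | $126_4,167_3,257_1,347_3$ |
| 3.19 | 8 | 5,6,6,5,6,11,11 | $126_2,137_1,346_1,457_2$ |
| 3.20 | 5 | 1,4,4,5,5,6,6 | $124_1,135_1,146_1,157_1$ |
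| 3.21 | 21 | 6,15,11,21,17,27,28 | $124_6,135_3,146_6,357_7$ |
| 3.22 | 20 | 7,12,10,19,17,29,24 | $124_4,135_5,157_4,256_4,346_5$ |
| 3.23 | 11 | 4,5,9,9,13,14,13 | $124_3,135_2,147_2,246_3$ |
| 3.24 | 6 | 5,3,4,4,8,7,7 | $125_1,236_1,247_1,345_1$ |
| 4.1 | 7 | 4,5,4,5,9,8,9 | $125_2,136_1,347_2$ |
| 4.2 | 5 | 2,4,4,4,6,6,6 | $125_1,136_1,147_1$ |
| 4.3 | 7 | 5,5,6,5,4,10,9 | $126_2,356_1,457_2$ |
| 4.4 | 5 | 4,4,4,4,4,4,8 | $147_1,257_1,367_1$ |

### 5.2. Splittings with planes

In Table 2, the plane $P$ is spanned by the three listed lines. The last three rows have a second plane $Q$, specified below. The other basis vectors span one-dimensional blocks. Terms belonging to one component are grouped in parentheses.

**Table 2.**

| Algebra | $N$ | $d$ | Weighted components | $M_1,M_2,M_3$ | $w$ |
|---|---|---|---|---|---|
| 1.11 | 25 | 6,12,18,18,24,30,36 | $124_5,145_5,156_4,167_5,(236+246)_6,257_2,-347_4$ | $e_4,\ e_3,\ e_3-e_4$ | 5,5,6 |
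| 1.12 | 107 | 25,50,100,75,100,125,150 | $124_{15},145_{24},156_{19},167_{24},(237+257)_{19},246_{23}$ | $e_5,\ e_3,\ e_3-e_5$ | 24,19,19 |
| 1.13 | 58 | 13,26,39,52,65,65,78 | $123_9,134_{14},146_{11},(157+167)_{11},235_{14},247_9$ | $e_6,\ e_5-e_6,\ e_5$ | 11,11,14 |
| 1.14 | 43 | 9,18,27,36,45,45,63 | $123_{17},134_{13},(145+146)_4,235_4,-257_4,347_{16}$ | $e_5+e_6,\ e_5,\ e_6$ | 4,4,4 |
| 1.15 | 76 | 15,45,60,60,75,90,105 | $124_{10},145_{21},156_{22},167_8,(237+247)_{21}$ | $e_4,\ e_3,\ e_3-e_4$ | 10,21,21 |
| 2.11 | 36 | 9,19,28,28,37,47,46 | $124_6,145_{11},157_{10},(236+246)_{11}$ | $e_4,\ e_3,\ e_3-e_4$ | 6,11,11 |
| 2.24 | 17 | 5,9,10,14,19,19,24 | $124_4,145_4,157_4,(235+236)_4,-347_3$ | $e_5,\ e_6,\ e_5+e_6$ | 4,4,4 |
| 2.25 | 17 | 5,10,10,15,15,20,25 | $124_4,146_4,167_4,236_3,(357-347)_4$ | $e_4,\ e_5,\ e_4+e_5$ | 4,4,4 |
| 2.26 | 17 | 7,10,7,17,14,21,24 | $124_4,135_4,(156+356)_4,257_3,347_4$ | $e_3,\ e_1-e_3,\ e_1$ | 4,4,4 |
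| 2.27 | 15 | 6,7,14,13,13,19,20 | $124_4,137_1,(146+156)_4,247_4$ | $e_4,\ e_4-e_5,\ e_5$ | 4,4,4 |
| 2.37 | 11 | 4,4,8,8,12,12,16 | $124_2,145_3,167_2,(236+246)_3,257_2,-347_1$ | $e_4,\ e_3,\ e_3-e_4$ | 2,3,3 |
| 1.16 | 40 | 11,22,33,33,44,44,55 | $124_9,(135+146)_{14},167_6,(237+247)_9$ | $e_4,\ e_3-e_4,\ e_3$ | 9,9,6 |
| 1.18 | 89 | 23,46,69,69,92,115,115 | $124_{15},145_{27},156_{24},(237+246+247)_{28}$ | $e_4,\ e_3,\ e_4-e_3$ | 15,27,24 |
| 1.3(i$_\lambda$), $\lambda\ne0$ | 17 | 5,10,10,15,15,20,25 | $(124+135)_4,146_4,167_4,236_3,(\lambda{\cdot}247-347+357)_4$ | $e_5,\ e_4+e_5,\ e_4$ | $\frac43,\frac43,\frac43$ |

Each splitting is nice, and the weights are positive and balanced.

In the first eleven rows there are exactly three marks, and the table lists their lines and weights. For example, in 1.11 the plane is $P=\langle e_3,e_4\rangle$. The marks are the vector $[e_1,e_2]=e_4$ and the covectors $[e_1,\cdot]$ and $[e_2,\cdot]$, whose kernels are spanned by $e_3$ and $e_3-e_4$. The component $-347$ is a scalar, and
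$$d_P=25+\tfrac12(5-5-6-2\cdot4)=18.$$

The last three rows use links.

**1.16.** Here $Q=\langle e_5,e_6\rangle$. The first two lines come from the marks $124$ and $237+247$. The mark $167$ has line $e_5$, which the link $135+146$ carries to $e_3$. For the link, $y=6<14$.

**1.18.** Here $Q=\langle e_6,e_7\rangle$. The first two lines come from the marks $124$ and $145$. The mark $156$ has line $e_6$, which the link $237+246+247$ carries to $e_4-e_3$. For the link, $y=24<28$.

**1.3(i$_\lambda$).** Here $Q=\langle e_2,e_3\rangle$. The links are the isomorphism $J=124+135$ and the pairing $B=\lambda\cdot247-347+357$, whose determinant is $\lambda\ne0$. The only mark is $146$, with line $e_5$. The other two lines are obtained as
$$e_5\xrightarrow{\ J\ }e_3\xrightarrow{\ B\ }e_4+e_5,\qquad e_5\xrightarrow{\ B\ }e_2\xrightarrow{\ J\ }e_4.$$
For the mark, $y=4=x$. For each link, $y=8/3<4$.

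So the three-line condition holds in every row, and Proposition 2 gives a soliton.

### 5.3. The remaining algebras

In rank zero, a soliton would have $\psi=0$ and hence $R=-I$. This is impossible, because (1) gives $\langle Rv,v\rangle\ge0$ for every central vector $v$.

The other cases are in Table 3. We check the hypotheses of Proposition 1 with $\phi=\operatorname{diag}(d)/N$.

In rank one, $\operatorname{diag}(d)$ is a nonzero derivation, so it spans a maximal torus. The trace condition is $\sum d_i^2=N\sum d_i$, which holds in each row.

In rank $r\ge2$, the table gives balanced weights, not all positive, so the trace condition follows from (3). The equations $\alpha_{ijk}=0$ have rank at most $7-r$. Indeed, in each row either there are only $7-r$ terms, or the surplus is accounted for by the applicable identities among
$$\alpha_{124}+\alpha_{347}=\alpha_{135}+\alpha_{257}=\alpha_{236}+\alpha_{167},$$
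$$\alpha_{125}+\alpha_{357}=\alpha_{136}+\alpha_{267}=\alpha_{234}+\alpha_{147},\qquad \alpha_{124}+\alpha_{457}=\alpha_{156}+\alpha_{267}.$$
So the diagonal derivations form a torus of dimension at least $r$, which is therefore maximal.

In each row, $\alpha_{ijk}(a)$ is positive on the underlined terms and zero on the others. The last column is $S=\sum(d_i-N)a_i$, and it is never positive. By Proposition 1, none of these algebras has a soliton.

**Table 3.** The vectors $\varepsilon_i$ are the coordinate vectors.

| Algebra | $N$ | $d$ | Terms | $a$ | $S$ |
|---|---|---|---|---|---|
| 1.01(i) | 1 | 0,1,0,1,1,1,1 | $124,145,156,167,235,\underline{237},-346,-357$ | $(1,0,2,1,2,3,4)$ | −3 |
| 1.01(ii) | 1 | 0,1,0,1,1,1,1 | $124,145,156,167,236,\underline{237},-347$ | $(1,0,3,1,2,3,4)$ | −4 |
| 1.02 | 2 | 0,1,1,1,2,2,3 | $123,134,156,235,246,\underline{257},267,-357$ | $(1,0,1,2,1,2,2)$ | −3 |
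| 1.03 | 3 | 0,2,2,2,2,4,4 | $123,134,145,\underline{167},236,\underline{247},257,-347$ | $(1,0,1,2,3,1,3)$ | −5 |
| 1.1(i₀) | 5 | 1,2,3,4,5,6,7 | $123,134,\underline{145},156,167,235,246,347$ | $(0,1,1,1,2,2,2)$ | 0 |
| 1.1(i₁) | 5 | 1,2,3,4,5,6,7 | $\underline{123},134,145,156,167,235,246,257$ | $(0,0,1,1,1,1,1)$ | 0 |
| 1.1(ii) | 5 | 1,2,3,4,5,6,7 | $123,134,145,156,\underline{167},257,-347$ | $(0,1,1,1,1,1,2)$ | −1 |
| 1.1(iv) | 5 | 1,2,3,4,5,6,7 | $123,134,156,167,235,246,\underline{257},347$ | $(1,0,1,2,1,2,3)$ | 0 |
| 1.1(v) | 5 | 1,2,3,4,5,6,7 | $134,145,156,167,235,246,257,-\underline{347}$ | $-(0,0,1,1,1,1,1)$ | 0 |
| 1.1(vi) | 5 | 1,2,3,4,5,6,7 | $123,134,145,\underline{167},235,257,-347$ | $-\varepsilon_6$ | −1 |
| 1.2(ii) | 11 | 4,4,8,8,12,12,16 | $124,145,\underline{157},167,236,246,257,-347$ | $(0,1,1,1,1,2,2)$ | 0 |
| 1.2(iii) | 11 | 4,4,8,8,12,12,16 | $124,\underline{136},145,157,235,246,-347$ | $(0,1,0,1,1,2,1)$ | −2 |
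| 1.2(iv) | 11 | 4,4,8,8,12,12,16 | $124,146,-\underline{157},167,235,257,\underline{347}$ | $(0,1,-1,1,0,1,1)$ | −1 |
| 1.3(i₀) | 17 | 5,10,10,15,15,20,25 | $124,\underline{135},146,167,236,-347,357$ | $(0,1,0,1,1,1,1)$ | 0 |
| 1.3(ii) | 17 | 5,10,10,15,15,20,25 | $124,135,146,167,236,\underline{247},\frac12{\cdot}257,-\frac12{\cdot}347$ | $-(0,1,0,1,0,1,1)$ | −2 |
| 1.3(iv) | 17 | 5,10,10,15,15,20,25 | $124,135,146,\underline{236},247,357$ | $(1,0,0,1,1,2,1)$ | −2 |
| 1.3(v) | 17 | 5,10,10,15,15,20,25 | $124,146,167,236,\underline{247},-347,357$ | $-(0,1,0,1,1,1,1)$ | 0 |
| 1.8 | 139 | 40,80,60,120,140,160,200 | $124,146,167,235,\underline{247},357$ | $-(0,1,0,1,1,1,1)$ | −5 |
| 1.9 | 67 | 20,30,60,50,70,80,90 | $124,\underline{136},145,157,237,246$ | $(0,1,0,1,1,2,1)$ | −2 |
| 1.20 | 47 | 8,16,24,40,48,56,64 | $123,\underline{156},167,234,246,\underline{257},347$ | $-\varepsilon_5$ | −1 |
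| 1.21 | 113 | 25,50,75,75,100,125,175 | $124,145,156,236,\underline{246},267,-457$ | $-(0,1,0,1,1,1,2)$ | −22 |
| 2.1(i₀) | 19 | 6,10,12,16,18,22,28 | $124_5,\underline{135}_{-1},146_4,167_5,236_4,-347_4$ | $\varepsilon_5$ | −1 |
| 2.1(iv) | 19 | 6,10,12,16,18,22,28 | $135_4,146_4,167_5,236_4,257_5,\underline{347}_{-1}$ | $-(0,0,1,1,1,1,1)$ | −1 |
| 2.1(v) | 19 | 6,10,12,16,18,22,28 | $124_5,135_4,146_4,\underline{236}_{-1},257_5,347_4$ | $-(0,0,1,0,1,0,1)$ | −1 |
| 2.2 | 6 | 3,3,3,6,6,6,9 | $125_1,136_1,2{\cdot}147_1,234_1,267_1,-357_1,\underline{367}_0$ | $(0,1,0,1,1,0,1)$ | 0 |
| 2.10 | 5 | 1,2,6,3,4,5,7 | $124_1,\underline{137}_{-1},145_2,156_2,267_2,-457_1$ | $-\varepsilon_3$ | −1 |
| 2.19 | 4 | 1,2,4,3,4,5,5 | $124_1,\underline{136}_0,145_1,157_1,246_1$ | $-\varepsilon_3$ | 0 |
| 2.23 | 11 | 4,4,8,8,12,12,16 | $146_4,167_3,235_4,257_3,\underline{347}_{-1}$ | $(0,1,-1,1,0,1,1)$ | −1 |
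| 2.29 | 41 | 15,22,30,29,37,52,59 | $125_{14},156_{12},\underline{236}_{-1},257_6,347_{12}$ | $\varepsilon_4-\varepsilon_3$ | −1 |
| 2.42 | 41 | 11,22,30,33,41,52,55 | $124_6,135_{12},156_{12},\underline{236}_{-1},247_{14}$ | $-(0,1,0,1,0,0,2)$ | −1 |
| 3.1(i₀) | 4 | 2,2,2,4,4,4,6 | $124_1,\underline{135}_0,167_1,236_1,-347_1$ | $\varepsilon_5$ | 0 |
| 3.1(i₁) | 4 | 2,2,2,4,4,4,6 | $\underline{124}_0,135_1,167_1,236_1,257_1$ | $\varepsilon_4$ | 0 |
| 3.1(iii) | 4 | 2,2,2,4,4,4,6 | $124_1,135_1,\underline{167}_0,257_1,347_1$ | $-\varepsilon_6$ | 0 |
| 3.7 | 3 | 1,2,2,2,3,4,4 | $125_1,156_1,\underline{246}_0,347_1$ | $\varepsilon_3-\varepsilon_4$ | 0 |

The three tables contain $69+13+28=110$ isolated algebras and every member of the five families of positive rank. Together with rank zero, this exhausts the list and proves the classification.

### 5.4. The numerical invariants

In Tables 1 and 2, $\phi$ is the derivation of a soliton, so it is pre-Einstein. In Table 3, conjugate the derivation given by (C) into $\mathfrak t$. It then equals $\phi$, as in the first paragraph of the proof of Proposition 1.

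Finally, let $\phi$ be the derivation of any soliton. Since $\operatorname{tr}\phi^2=\operatorname{tr}\phi$, we have $\operatorname{tr}\big((\phi-I)^2\big)=7-\operatorname{tr}\phi$. For an arbitrary metric, apply (4) to an eigenbasis of $\phi$, with $a$ the vector of eigenvalues. The Cauchy–Schwarz inequality gives
$$0<-\operatorname{tr}R\le\operatorname{tr}\big(R(A-I)\big)\le\sqrt{\operatorname{tr}(R^2)}\,\sqrt{7-\operatorname{tr}\phi}.$$
Equality holds at the soliton. So every soliton, including a real one, minimises $\operatorname{tr}(R^2)/(\operatorname{tr}R)^2$, and the minimum is $1/(7-\operatorname{tr}\phi)$. By (3), this equals $N/\sum x_\beta$. The theorem is proved. ∎

## References

[B] D. Burde, *Degenerations of 7-dimensional nilpotent Lie algebras*, Comm. Algebra 33 (2005); arXiv:math/0409275.

[C] R. Carles, *Weight systems for complex nilpotent Lie algebras and application to the varieties of Lie algebras*, preprint, Université de Poitiers, 1996.

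[CR1] D. Conti and F. A. Rossi, *Construction of nice nilpotent Lie groups*, J. Algebra 525 (2019); arXiv:1803.09248.

[CR2] D. Conti and F. A. Rossi, *Nice pseudo-Riemannian nilsolitons*, arXiv:2107.07767.

[F1] E. A. Fernández-Culma, *Classification of 7-dimensional Einstein nilradicals*, Transform. Groups 17 (2012), 639–656; arXiv:1105.4489.

[F2] E. A. Fernández-Culma, *Classification of 7-dimensional Einstein nilradicals II*, arXiv:1105.4493.

[F3] E. A. Fernández-Culma, *Classification of nilsoliton metrics in dimension seven*, J. Geom. Phys. 86 (2014); arXiv:1311.4214.

[G] M.-P. Gong, *Classification of nilpotent Lie algebras of dimension 7*, Ph.D. thesis, University of Waterloo, 1998.

[J] M. Jablonski, *Distinguished orbits of reductive groups*, Rocky Mountain J. Math. 42 (2012); arXiv:0806.3721.

[KN] G. Kempf and L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. 732, Springer, 1979, 233–243.

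[L] J. Lauret, *Einstein solvmanifolds and nilsolitons*, Contemp. Math. 491 (2009); arXiv:0806.0035.

[M] L. Magnin, *Adjoint and trivial cohomology tables for indecomposable nilpotent Lie algebras of dimension ≤ 7 over ℂ*, 2nd edition, 2007.

[MFK] D. Mumford, J. Fogarty and F. Kirwan, *Geometric Invariant Theory*, 3rd edition, Springer, 1994.

[N] Y. Nikolayevsky, *Einstein solvmanifolds and the pre-Einstein derivation*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0802.2137.

[P] T. L. Payne, *The existence of soliton metrics for nilpotent Lie groups*, Geom. Dedicata 145 (2010); arXiv:0809.5068.
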